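\documentclass{amsart}
\usepackage[top=1in, bottom=1in, left=1.375in, right=1.375in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\les}{\lesssim}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Blowup of the perturbed Landau equation by entropy and a barrier]
{Nearly self-similar blowup of the perturbed homogeneous Landau equation by entropy and a barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

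\begin{document}

\begin{abstract}
We consider the equation
\[
\pa_t f = a(f):D^2 f+\al\, c(f) f
\]
with very soft potentials, which is the homogeneous Landau equation when $\al=1$. J.~Chen proved that it has nearly self-similar finite time singularities when $\al>1$ is close to $1$. We give a short proof of this theorem which does not linearize the collision operator. After rescaling, the $H$-theorem keeps the solution close to the Maxwellian, and the barrier $\jp v^{-k}$ controls its tail. The argument covers all $\g\in[-3,-2)$ at once, requires no symmetry, and also gives blowup of the $L^\infty$ norm.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A central question in kinetic theory is whether a smooth solution of the Landau equation can become singular. In the spatially homogeneous case, Guillen and Silvestre \cite{GS} showed that it cannot. For $\g\in[-3,-2)$ and $v\in\R^3$, the collision operator is
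\[
Q(g,h)=a(g):D^2h+c(g)h,\qquad a(g)=\phi*g,\qquad c(g)=-\pa_{ij}a_{ij}(g),
\]
where
\[
\phi(z)=\frac1{8\pi}\Big(I-\frac{z\otimes z}{|z|^2}\Big)|z|^{\g+2}.
\]
Chen \cite{Chen} discovered that global regularity is lost under an arbitrarily small increase of the reaction term, that is, for
\begin{equation}\label{eq:LC}
\pa_t f=a(f):D^2f+\al\, c(f)f=Q(f,f)+\e\, c(f)f,\qquad \e=\al-1>0 .
\end{equation}
The purpose of this paper is to give a simpler proof of that result.

We write
\[
\jp v=(1+|v|^2)^{1/2},\qquad \|g\|_k=\sup_v\,\jp v^k|g(v)|,\qquad \mu=\pi^{-3/2}e^{-|v|^2}.
\]
Given $k>5$, a \emph{solution} on $[0,T)$ is a function $f\ge0$ such that $f,\pa_tf,\na f,D^2f$ are continuous, \eqref{eq:LC} holds, and $\|f(t)\|_k$ is locally bounded on $[0,T)$. It is \emph{maximal} if $T=\infty$ or $\limsup_{t\to T}\|f(t)\|_k=\infty$. Its mass $M(t)$, mean velocity $u(t)$ and width $\lam(t)>0$ are defined by
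\begin{equation}\label{eq:moments}
M=\int f\,dv,\qquad Mu=\int vf\,dv,\qquad \frac32M\lam^2=\int|v-u|^2f\,dv .
\end{equation}

We prove the blowup theorem in the following form.

\begin{thm}\label{thm:blowup}
Let $\g\in[-3,-2)$ and $5<n<k<3+12/|\g|$. For every sufficiently small $\eta>0$ there is $\delta=\delta(\g,n,k,\eta)>0$ with the following property. Suppose that $1<\al<1+\delta$ and
\begin{equation}\label{eq:data}
f_0\in C^\infty(\R^3),\qquad f_0\ge0,\qquad \|f_0-\mu\|_k\le\delta,\qquad \|\na f_0\|_{L^\infty}\le1 .
\end{equation}
Then \eqref{eq:LC} has a maximal solution with datum $f_0$ which is smooth in $v$. Every maximal solution with this datum has a finite lifespan $T$ and satisfies the following.

\textup{(a)} The rescaled solution stays close to the Maxwellian:
\[
\big\|\lam(t)^3M(t)^{-1}f\big(t,u(t)+\lam(t)\,\cdot\,\big)-\mu\big\|_n\le\eta\qquad\text{for all }t\in[0,T).
\]

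\textup{(b)} The center $u(t)$ converges as $t\to T$, and, with constants depending only on $\g,n,k$,
\[
M\lam^\g\asymp\frac1{(\al-1)(T-t)},\qquad
\limsup_{t\to T}\Big|\frac{\log\lam(t)}{\log(T-t)}-\frac{|\g|}{12+\g^2}\Big|\les\eta .
\]

\textup{(c)} The mass $\int f\,dv$, the energy $\int f|v|^2dv$ and $\|f\|_{L^\infty}$ tend to $+\infty$ as $t\to T$.
\end{thm}

This contains \cite[Theorem 1.1]{Chen}. Indeed, fix $n=6$, $k=13/2$ and a small $\eta$, so that $\delta$ depends only on $\g$. Let $\chi$ be a smooth radial function with $0\le\chi\le1$, equal to $1$ on the ball $B_1$ and supported in $B_2$, and put $\chi_L=\chi(\cdot/L)$ for $L\ge1$. Let $\zeta\in C_c^\infty(B_1)$ be non-radial and even in each $v_i$. For $L$ large and $s\ge0$ small, the functions
\[
f_0=(1+s\zeta)\chi_L\,\mu\qquad\text{and}\qquad f_0=(1+s\zeta)\mu
\]
satisfy \eqref{eq:data} and are even in each $v_i$. They are radial if $s=0$ and non-radial if $s>0$. The first is in $C_c^\infty$, and the second satisfies $0<f_0\les e^{-|v|^2}$. Part (a) is the nearly self-similar behavior as defined in \cite{Chen}. For $n$ close to $3+12/|\g|$, the norm $\|\cdot\|_n$ dominates the weighted $L^2$ norms in which closeness is measured there.

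Theorem \ref{thm:blowup} also allows data without symmetry, and it includes the blowup of $\|f\|_{L^\infty}$, which \cite{Chen} discusses only in a remark. On the other hand, the proof in \cite{Chen} bounds the distance to the Maxwellian by a power of $\al-1$. That rate is not part of the blowup theorem, and our compactness argument does not give it.

\subsection{Related works} We describe the earlier results and the sources of the ideas used below.

\subsubsection{Singularities for the Landau equation}
The proof in \cite{Chen} rests on stability of the linearized collision operator in polynomially weighted $L^2$ spaces. For radial solutions with $\g=-3$, this is obtained from a specially constructed weight and a localized version of Guo's coercivity estimate \cite{Guo}. In the remaining cases it is taken from the semigroup theory of Carrapatoso and Mischler \cite{CM}. We use none of these estimates. From \cite{Chen} we keep the rescaling which fixes the mass and the energy, and the observation that the ratio of the two scaling rates exceeds $5$ at the Maxwellian. We rederive both in Section \ref{sec:res}. For the inhomogeneous Landau equation, singularities with $\g\in(\sqrt3,2]$ have since been constructed in \cite{BCGJVY}.

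\subsubsection{Entropy methods}
Mischler and Mouhot \cite{MM} used the entropy as an approximate Lyapunov functional for the rescaled Boltzmann equation of weakly inelastic hard spheres. Alonso, Bagland and Lods \cite{ABL} did so for ballistic annihilation, where the rescaled equation has a form close to \eqref{eq:res}. The trapping argument in Section \ref{sec:non} is the classical one for stability under persistent perturbations \cite{Malkin}. The test functions in Lemma \ref{lem:gap} come from the entropy dissipation estimates of Desvillettes \cite{Des} and Carrapatoso, Desvillettes and He \cite{CDH}. For $\g=-3$ the inequality of \cite{CDH} involves the fifth moment, whereas our tail bound only controls moments of order less than $4$. We therefore argue by compactness.

\subsubsection{Pointwise bounds}
Barrier arguments for the Landau equation appear in \cite{Sil,CSS} and, with polynomial weights, in the recent work of Golding, Henderson and Silvestre \cite{GHS}. The dissipative effect of polynomial weights at large velocities is also used, in integral form, in \cite{CM,Chen}.

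\subsection{Ideas of the proof}
In rescaled variables, \eqref{eq:LC} becomes the Landau equation for a function $F$ with fixed mass, momentum and energy, plus terms of size $\e$. It suffices to keep $F$ close to $\mu$ forever. The obstacle in \cite{Chen} is that the rescaling produces an outward drift, which is incompatible with the Gaussian weight of the usual linear theory. For the entropy this drift is harmless: it contributes only a constant of size $\e$. This leads to a proof in three steps, carried out as long as $F$ is close to $\mu$.

First, $\jp v^{-k}$ is a supersolution at large velocities. The collision terms have the right sign because $k>5$, and the rescaling terms have the right sign because $k<3+12/|\g|$. Together with the De Giorgi--Nash estimate, this confines $F$ to a compact set $\cK$ which does not depend on $\e$. Second, the relative entropy $H$ and its dissipation $D$ satisfy $\frac{d}{d\tau}H\le-D+C\e$. Third, $D$ is bounded below on the part of $\cK$ away from $\mu$. So, for small $\e$, the entropy cannot cross a prescribed small level.

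Apart from textbook facts, the only results that we quote are two classical estimates for linear parabolic equations, stated as (P1) and (P2) below.

\vspace{0.1in}
\paragraph{\bf Organization of the paper}
Section \ref{sec:res} derives the rescaled equation and computes the scaling rates. Section \ref{sec:est} contains the three steps above, and Section \ref{sec:non} proves Theorem \ref{thm:blowup}. The Appendix supplies the routine local existence theory.

\section{Dynamic rescaling and the Maxwellian profile}\label{sec:res}

We fix $\g,n,k$ as in Theorem \ref{thm:blowup} and assume $0<\e\le1$. Unless stated otherwise, constants depend only on $\g,n,k$. We call a continuous function $G\ge0$ \emph{normalized} if it has the same moments as $\mu$:
\[
\int G\,dv=1,\qquad \int vG\,dv=0,\qquad \int|v|^2G\,dv=\frac32 .
\]

\subsection{The coefficients}
Differentiating $\phi$ gives
\[
b(g):=\dv a(g)=-\frac1{4\pi}\big(z|z|^\g\big)*g,\qquad
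c(g)=-\dv b(g)=\begin{cases}\frac{\g+3}{4\pi}|z|^\g*g,&\g>-3,\\[2pt] g,&\g=-3.\end{cases}
\]
The convolution kernels of $a,\na a,c$ are locally integrable and bounded at infinity. Hence
\begin{equation}\label{eq:coef}
|a(g)|+|\na a(g)|+|c(g)|\les\|g\|_n .
\end{equation}
Since $Q(g,h)=\dv\big(a(g)\na h-b(g)h\big)$, we have
\begin{equation}\label{eq:weak}
\int Q(g,h)\psi\,dv=\int h\,\big(a(g):D^2\psi+2b(g)\cdot\na\psi\big)dv,\qquad \psi\in C_c^\infty .
\end{equation}

We also recall the usual ellipticity bound. If $g\ge0$, $\|g\|_n\le\Lambda$ and $\int g\ge M_0>0$, then
\begin{equation}\label{eq:ell}
a(g)\ge\nu I\quad\text{on }B_R,\qquad\text{with }\nu=\nu(R,\Lambda,M_0)>0 .
\end{equation}
To see this, let $|v|\le R$ and $|\xi|=1$. Choose $L$ so that $g$ has mass at most $M_0/4$ outside $B_L$. Then choose $r$ so that the tube $\{w\in B_L:|(v-w)\times\xi|\le r\}$, whose volume is at most $2\pi r^2L$, carries mass at most $M_0/4$. On the rest of $B_L$,
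\[
8\pi\,\phi(v-w)\xi\cdot\xi=|v-w|^\g\,|(v-w)\times\xi|^2\ge(R+L)^\g r^2,
\]
and \eqref{eq:ell} follows.

\subsection{The rescaled equation}
Let $f$ be a solution with $f_0\not\equiv0$, and let $\psi\in\{1,v_i,|v|^2\}$. Apply \eqref{eq:weak} to $\chi_L\psi$ with $g=h=f$, and let $L\to\infty$. The limiting double integral vanishes after symmetrization in its two variables. Therefore
\begin{equation}\label{eq:cons}
\frac d{dt}\int f\psi\,dv=\e\int c(f)f\psi\,dv .
\end{equation}
With $M,u,\lam$ as in \eqref{eq:moments}, we set
\[
F(\tau,v)=\lam^3M^{-1}f(t,u+\lam v),\qquad \frac{d\tau}{dt}=M\lam^\g,\qquad\tau(0)=0 .
\]
Then $F(\tau)$ is normalized. Define
\[
p=\int c(F)F\,dv,\qquad m=\int v\,c(F)F\,dv,\qquad q=\frac23\int|v|^2c(F)F\,dv,\qquad \ell=\frac{p-q}2 .
\]
Since $c(f)(u+\lam v)=M\lam^\g c(F)(v)$, the identities \eqref{eq:cons} become
\begin{equation}\label{eq:ode}
\frac{d\log M}{d\tau}=\e p,\qquad \frac{du}{d\tau}=\e\lam m,\qquad
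\frac{d\log(M\lam^2)}{d\tau}=\e q,\qquad \frac{d\log\lam}{d\tau}=-\e\ell .
\end{equation}
The operator $Q(f,f)$ scales in the same way as $c(f)f$, so the chain rule gives
\begin{equation}\label{eq:res}
\pa_\tau F=Q(F,F)+\e\big[c(F)F+(m-\ell v)\cdot\na F-(p+3\ell)F\big].
\end{equation}

\subsection{The scaling rates near the Maxwellian}
We regard $p,m,q,\ell$ as functionals of $F$.

\begin{lem}\label{lem:rates}
We have $p(\mu)>0$, $m(\mu)=0$ and $\ell(\mu)=|\g|\,p(\mu)/12$. There is $\eta_0\in(0,\mu(0)/2)$ such that, if $\|F-\mu\|_n\le\eta_0$, then $p,m,q,\ell$ differ from their values at $\mu$ by $O(\|F-\mu\|_n)$, and
\begin{equation}\label{eq:rates}
p\asymp q\asymp\ell\asymp1,\qquad (k-3)\ell+k|m|\le p .
\end{equation}
\end{lem}

\begin{proof}
The first two claims are clear. For $\mu_s(v)=\mu(\sqrt s\,v)$, scaling gives $p(\mu_s)=s^{-(6+\g)/2}p(\mu)$. We differentiate at $s=1$, using that the form $\int c(g)h$ is symmetric, and obtain $3q(\mu)=\frac{6+\g}2p(\mu)$. Thus $q(\mu)>0$ and $\ell(\mu)=|\g|p(\mu)/12$. In particular $(k-3)\ell(\mu)<p(\mu)$, by our choice of $k$. By \eqref{eq:coef} and $n>5$, the four functionals are bounded quadratic forms for the norm $\|\cdot\|_n$. The remaining claims follow.
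\end{proof}

\section{Tail and entropy estimates}\label{sec:est}

Throughout this section, $F$ is a rescaled solution satisfying
\begin{equation}\label{eq:boot}
\|F(0)\|_k\le\|\mu\|_k+1,\qquad \|\na F(0)\|_{L^\infty}\le2,\qquad
\sup_{0\le\tau\le\tau_*}\|F(\tau)-\mu\|_n\le\eta_0 .
\end{equation}
All estimates are for $\tau\in[0,\tau_*]$, and no constant depends on $\e$ or $\tau_*$. We abbreviate $a=a(F)$, $b=b(F)$, $c=c(F)$.

\subsection{The barrier and compactness}

\begin{lem}\label{lem:tail}
There is a constant $A$ such that $F(\tau,v)\le A\jp v^{-k}$.
\end{lem}

\begin{proof}
Write \eqref{eq:res} as $\pa_\tau F=\cL F$, where
\[
\cL=a:D^2+\al c+\e\big[(m-\ell v)\cdot\na-(p+3\ell)\big].
\]
For $W=\jp v^{-k}$ we compute
\[
\frac{\cL W}{W}=-k\frac{\tr a}{\jp v^2}+k(k+2)\frac{av\cdot v}{\jp v^4}+\al c
+\e\Big[k\frac{\ell|v|^2-m\cdot v}{\jp v^2}-p-3\ell\Big].
\]
The last bracket is nonpositive by \eqref{eq:rates}. We estimate the other three terms for large $|v|$, using that $F$ is normalized and $F\les\jp v^{-n}$.

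Since $\g+2<0$, Jensen's inequality gives
\[
4\pi\tr a=\int|v-w|^{\g+2}F(w)\,dw\ge\big(|v|^2+\tfrac32\big)^{(\g+2)/2}.
\]
Since $\phi(z)z=0$ and $n>5$,
\[
av\cdot v=\int\phi(v-w)w\cdot w\,F(w)\,dw\les\int|v-w|^{\g+2}\jp w^{2-n}dw\les1 .
\]
If $\g=-3$, then $c=F\les|v|^{-n}$. If $\g>-3$, we split the convolution defining $c$ at $|v-w|=\frac34|v|$, and note that $|w|\ge|v|/4$ in the inner region. In both cases,
\[
4\pi c\le(4/3)^3|v|^\g+C|v|^{\g+3-n}.
\]
As $\al(4/3)^3<5$ and $\g>-4$, we conclude that
\[
4\pi\frac{\cL W}W\le\big(5-k+o(1)\big)|v|^\g\qquad\text{as }|v|\to\infty,
\]
uniformly under \eqref{eq:boot}. Hence there is a constant $R$ such that $\cL W\le0$ for $|v|\ge R$.

Let $A=\|\mu\|_k+2\jp R^k$ and $U=F-AW$. By \eqref{eq:boot}, $U\le0$ at $\tau=0$. Also $U\le0$ for $|v|\le R$, because $F\le2$. For $|v|\ge R$ we have $\pa_\tau U\le\cL U$, and $U\to0$ uniformly as $|v|\to\infty$. The zeroth order coefficient of $\cL$ is bounded, so the maximum principle gives $U\le0$.
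\end{proof}

We now use the De Giorgi--Nash estimate, in the form \cite[Chapter III, Theorem 10.1]{LSU}.

\vspace{0.05in}
\noindent\textbf{(P1)} \emph{Let $U$ be a continuous weak solution of $\pa_tU=\dv(\mathbf A\na U)+\mathbf B\cdot\na U+VU$ on $[0,t_*]\times B_{2R}$. Suppose that $\Lambda^{-1}I\le\mathbf A\le\Lambda I$ and $|\mathbf B|,|V|,|U|,|\na U(0)|\le\Lambda$. Then $U$ is H\"older continuous on $[0,t_*]\times B_R$, with exponent and norm depending only on $\Lambda$ and $R$.}
\vspace{0.05in}

The constants do not depend on $t_*$, because the estimate can be applied on time intervals of unit length. Equation \eqref{eq:res} has this form with
\[
\mathbf A=a,\qquad \mathbf B=-b+\e(m-\ell v),\qquad V=\al c-\e(p+3\ell).
\]
The hypotheses hold on every ball by \eqref{eq:coef}, \eqref{eq:ell} and \eqref{eq:boot}. Thus there are constants $\beta_j\in(0,1)$ and $C_j$, depending only on $j,\g,n,k$, such that
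\begin{equation}\label{eq:K}
F(\tau)\in\cK:=\Big\{G\text{ normalized}:\ G\le A\jp v^{-k},\ \ \|G\|_{C^{\beta_j}(B_j)}\le C_j\text{ for all }j\ge1\Big\}.
\end{equation}
Since $k>n>5$, the Arzel\`a--Ascoli theorem shows that $\cK$ is compact for the norm $\|\cdot\|_n$.

\subsection{The entropy inequality}
For normalized $G$ with $\|G\|_n<\infty$, let
\[
H(G)=\int G\log\frac G\mu\,dv=\int G\log G\,dv-\int\mu\log\mu\,dv .
\]
Then $H(G)\ge0$, with equality only for $G=\mu$. On sets bounded in $\|\cdot\|_n$ we have $G|\log G|\les G^{4/5}\les\jp v^{-4}$. Hence $H$ is continuous for $\|\cdot\|_n$, by dominated convergence. For positive $G\in C^1$, the entropy dissipation is
\begin{equation}\label{eq:D}
D(G)=\frac12\iint G(v)G(w)\,\phi(v-w)\xi\cdot\xi\,dv\,dw\in[0,\infty],
\end{equation}
where $\xi=\na\log G(v)-\na\log G(w)$. By \eqref{eq:ell} and the strong maximum principle, $F(\tau)>0$ for $\tau>0$.

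\begin{lem}\label{lem:ent}
There is a constant $C_*$ such that, for $0<\tau_1<\tau_2\le\tau_*$,
\[
H(F(\tau_2))-H(F(\tau_1))\le\int_{\tau_1}^{\tau_2}\big(C_*\e-D(F(\tau))\big)\,d\tau .
\]
\end{lem}

\begin{proof}
This is the computation of the $H$-theorem. We include cutoffs so that no decay of $\na F$ is needed. Put $S=F\log F$ and $J=a\na F\cdot\na F/F$. By \eqref{eq:res},
\[
\pa_\tau S=Q(F,S)-J+cF+\e\big[(c-p-3\ell)(F+S)+(m-\ell v)\cdot\na S\big].
\]
We integrate against $\chi_L$, using $F+|S|\les\jp v^{-4}$. By \eqref{eq:weak}, the term $Q(F,S)$ contributes $O(L^{-1})$. The bracket contributes $O(1)$ after one integration by parts, since $\jp v|\na\chi_L|\les1$. Thus
\begin{equation}\label{eq:ent1}
\frac d{d\tau}\int\chi_LS\,dv\le-\int\chi_LJ\,dv+\int\chi_L\,cF\,dv+CL^{-1}+C_*\e .
\end{equation}

Let $D_L$ be the integral \eqref{eq:D} for $G=F$ with the extra factor $\chi_L(v)\chi_L(w)$, and let $g=\chi_LF$. Expanding the quadratic form and using $a(g)\le a(F)$, we get
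\[
D_L\le\int\chi_LJ\,dv-\iint\phi(v-w)(\chi_L\na F)(v)\cdot(\chi_L\na F)(w)\,dv\,dw .
\]
Substitute $\chi_L\na F=\na g-F\na\chi_L$, and note that $\phi*\na g=b(g)$ and $\|F\na\chi_L\|_n\les L^{-1}$. By \eqref{eq:coef}, the double integral equals
\[
\int b(g)\cdot\na g\,dv+O(L^{-1})=\int c(g)g\,dv+O(L^{-1}).
\]
Moreover $|c(F)-c(g)|\les\|F-g\|_n\les L^{n-k}$ by Lemma \ref{lem:tail}. So the right side of \eqref{eq:ent1} is at most $-D_L+C_*\e+O(L^{-1}+L^{n-k})$. We integrate in $\tau$ and let $L\to\infty$, using Fatou's lemma for $D_L$.
\end{proof}

\subsection{A lower bound for the dissipation}

\begin{lem}\label{lem:gap}
For every $h_0>0$ there is $d_0>0$ such that $D(G)\ge d_0$ for all positive $G\in\cK\cap C^1$ with $H(G)\ge h_0$.
\end{lem}

\begin{proof}
Otherwise there are such functions $G_j$ with $D(G_j)\to0$. By compactness we may assume that $\|G_j-G\|_n\to0$, where $G$ is normalized and $H(G)\ge h_0$. We show that $G=\mu$, which is a contradiction. Since $D$ is invariant under rotations, we may assume that the matrix $\int w\otimes w\,G(w)\,dw$ is diagonal, with entries $P_1,P_2,P_3$.

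Let $X=(v-w)\times(\na_v-\na_w)$. Its components are the divergence-free vector fields
\[
X_{il}=(v_i-w_i)(\pa_{v_l}-\pa_{w_l})-(v_l-w_l)(\pa_{v_i}-\pa_{w_i}),\qquad i\ne l .
\]
From $8\pi\phi(z)\xi\cdot\xi=|z|^\g|z\times\xi|^2$ and $G_j\le A$, we obtain
\[
\iint|v-w|^\g\,\big|X\big(G_j(v)G_j(w)\big)\big|^2dv\,dw\le16\pi A^2D(G_j)\to0 .
\]
Hence $X\big(G(v)G(w)\big)=0$ in the sense of distributions. We test the component $X_{il}$ with $\psi(v)w_i\chi_L(w)$, where $\psi\in C_c^\infty$, and let $L\to\infty$. This is allowed because $G$ has a finite second moment. Since
\[
X_{il}\big(\psi(v)w_i\big)=w_i\big[(v_i-w_i)\pa_l\psi-(v_l-w_l)\pa_i\psi\big]+(v_l-w_l)\psi,
\]
integration in $w$ leaves $\int G\,(v_l\psi-P_i\pa_l\psi)\,dv=0$. In other words,
\[
P_i\,\pa_lG+v_lG=0\qquad\text{for all }i\ne l .
\]
As $v_lG\not\equiv0$, the two numbers $P_i$ with $i\ne l$ coincide, for each $l$. The sum of all three is $3/2$, so each equals $1/2$. Therefore $\na G=-2vG$, and $G=\mu$.
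\end{proof}

\section{Nonlinear stability and finite time blowup}\label{sec:non}

We now prove Theorem \ref{thm:blowup}. A maximal solution exists by Proposition \ref{prop:local}. Let $f$ be any maximal solution, and let $[0,\tau_\infty)$ be the range of the rescaled time.

\subsection{Nonlinear stability}
Let $0<\eta\le\eta_0$. On the compact set $\cK$, the function $H$ is continuous and vanishes only at $\mu$. So there is $h_0>0$ such that
\begin{equation}\label{eq:level}
G\in\cK,\quad H(G)\le h_0\qquad\Longrightarrow\qquad\|G-\mu\|_n<\eta .
\end{equation}
Let $d_0$ be given by Lemma \ref{lem:gap}. By \eqref{eq:data}, $(M,u,\lam)=(1,0,1)+O(\delta)$ at $t=0$, and hence $\|F(0)-\mu\|_k\les\delta$. We choose $\delta\le1$ so small that the first two conditions in \eqref{eq:boot} hold and
\[
\|F(0)-\mu\|_n<\eta,\qquad H(F(0))<h_0,\qquad C_*\delta<d_0 .
\]

The map $\tau\mapsto F(\tau)$ is continuous for $\|\cdot\|_n$, because $F$ is continuous and $\|F(\tau)\|_k$ is locally bounded. Suppose that $\|F(\tau)-\mu\|_n$ reaches $\eta$, and let $\tau_*$ be the first time at which it does. Then \eqref{eq:boot} holds, so $F(\tau)\in\cK$ on $[0,\tau_*]$. By \eqref{eq:level}, $H(F(\tau_*))>h_0$. Let $\tau_1\in(0,\tau_*)$ be the last time before $\tau_*$ at which $H(F)=h_0$. On $[\tau_1,\tau_*]$ we have $H(F)\ge h_0$, and thus $D(F)\ge d_0$. Lemma \ref{lem:ent} gives
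\[
0<H(F(\tau_*))-H(F(\tau_1))\le(C_*\e-d_0)(\tau_*-\tau_1)<0,
\]
a contradiction. This proves (a). In particular, \eqref{eq:rates} and Lemma \ref{lem:tail} hold on all of $[0,\tau_\infty)$.

\subsection{Finite time blowup}
Suppose that $\tau_\infty<\infty$. Then $\log M$, $\log\lam$ and $u$ are bounded by \eqref{eq:ode}. It follows that $T<\infty$ and, by Lemma \ref{lem:tail}, that $\|f(t)\|_k$ is bounded on $[0,T)$. This contradicts maximality, so $\tau_\infty=\infty$.

By \eqref{eq:ode} and \eqref{eq:rates}, the quantities $M$, $M\lam^2$ and $\lam^{-1}$ grow exponentially in $\tau$, and $u$ converges. Since
\[
\int f\,dv=M,\qquad\int f|v|^2dv\ge\frac32M\lam^2,\qquad\|f\|_{L^\infty}\ge\frac{\mu(0)}2M\lam^{-3},
\]
we obtain (c). The quantity $N=M\lam^\g=d\tau/dt$ also tends to infinity, and
\[
-\frac d{dt}\frac1N=\frac{d\log N}{d\tau}=\e\,(p+|\g|\ell)\asymp\e .
\]
Hence $T<\infty$ and $1/N\asymp\e(T-t)$. Finally, by Lemma \ref{lem:rates},
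\[
-\frac{d\log\lam}{d\log N}=\frac\ell{p+|\g|\ell}=\frac{|\g|}{12+\g^2}+O(\eta).
\]
This gives (b) and completes the proof of Theorem \ref{thm:blowup}. \qed

\appendix

\section{Local existence}\label{app:local}

In \cite{Chen}, local existence for \eqref{eq:LC} is attributed to the argument of \cite{HST}, which is written for $\al=1$. For completeness we prove the statement that we need. Uniqueness plays no role, since Theorem \ref{thm:blowup} applies to every maximal solution. We use the interior Schauder estimate without regularity in time, due to Brandt \cite{Brandt}.

\vspace{0.05in}
\noindent\textbf{(P2)} \emph{Let $r>0$ be a non-integer. Let $U$ be smooth in $v$, continuous and piecewise $C^1$ in $t$, with $\pa_tU=\mathbf A:D^2U+g$ on $[0,t_*]\times B_{2R}$. Suppose that $\mathbf A\ge\Lambda^{-1}I$, and that $|U|$, $\|U(0)\|_{C^{r+2}}$, $\|\mathbf A(t)\|_{C^r}$ and $\|g(t)\|_{C^r}$ are at most $\Lambda$. Then $\|U(t)\|_{C^{r+2}(B_R)}\le C(r,R,\Lambda)$ for all $t\in[0,t_*]$.}
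\vspace{0.05in}

This form follows from the interior estimate with $r<1$ by extending $U-U(0)$ by zero to negative times and by differentiating in $v$.

\begin{prop}\label{prop:local}
Let $1\le\al\le2$, and let $f_0\in C^\infty$ satisfy $f_0\ge0$ and $0<\|f_0\|_k<\infty$. Then \eqref{eq:LC} has a maximal solution with datum $f_0$ which is smooth in $v$ and inherits the rotation and reflection symmetries of $f_0$.
\end{prop}

\begin{proof}
Let $A_0=\|f_0\|_k$ and $0<h\le\min(1,A_0)$, and let $\rho_h\ge0$ be a radial mollifier supported in $B_h$. Starting from $f^h(0)=f_0$, we define $f^h$ successively on the intervals $[jh,(j+1)h]$ as the bounded solution of
\[
\pa_tf^h=\big(hI+a(g^h)\big):D^2f^h+\al\,c(g^h)f^h,\qquad g^h=\rho_h*f^h(jh).
\]
On each interval this is a linear, uniformly parabolic equation whose coefficients are smooth with bounded derivatives.

We have $|D^2\jp v^{-k}|\les\jp v^{-k}$ and $\|g^h\|_k\les\|f^h(jh)\|_k$. By \eqref{eq:coef}, there is a constant $K$ such that $A_0e^{KA_0t}\jp v^{-k}$ is a supersolution on the $j$th interval whenever $\|f^h(jh)\|_k\le2A_0$. Comparison and induction on $j$ give
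\[
0\le f^h\le2A_0\jp v^{-k}\qquad\text{for }0\le t\le T_0:=\frac{\log2}{KA_0}.
\]
By \eqref{eq:weak} with $\psi=\chi_L$ and $L\to\infty$, the mass of $f^h$ is nondecreasing. Thus \eqref{eq:ell} applies to $g^h$ uniformly in $h$. By (P1), the functions $f^h$ are H\"older continuous on each set $[0,T_0]\times B_R$, uniformly in $h$.

Splitting the kernels into a part supported in $B_1$ and a smooth part, we find
\[
\|a(g)\|_{C^r(B_R)}+\|c(g)\|_{C^r(B_R)}\les_{r,R}\|g\|_{C^r(B_{R+1})}+\|g\|_k .
\]
Repeated use of (P2) therefore bounds all $v$-derivatives of $f^h$ on $[0,T_0]\times B_R$, uniformly in $h$. By the equation, these derivatives are also uniformly Lipschitz in $t$. Along a sequence $h\to0$, the functions $f^h$ and all their $v$-derivatives converge locally uniformly. If $f$ is the limit, then $\sup_t\|g^h-f\|_n\to0$, so the coefficients converge by \eqref{eq:coef}. Hence $f$ is a solution on $[0,T_0]$, smooth in $v$, with nondecreasing mass. The construction preserves rotation and reflection symmetries.

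We restart at the times $t_{j+1}=t_j+\log2/(K\|f(t_j)\|_k)$, where $t_0=0$. Either $t_j\to\infty$ or $\|f(t_j)\|_k\to\infty$, so the resulting solution is maximal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABL} R.~Alonso, V.~Bagland and B.~Lods, \emph{Convergence to self-similarity for ballistic annihilation dynamics}, arXiv:1804.06192.

\bibitem{BCGJVY} J.~Bedrossian, J.~Chen, M.~P.~Gualdani, S.~Ji, V.~Vicol and J.~Yang, \emph{Finite time singularities in the Landau equation with very hard potentials}, arXiv:2602.05981.

\bibitem{Brandt} A.~Brandt, \emph{Interior Schauder estimates for parabolic differential- (or difference-) equations via the maximum principle}, Israel J. Math. \textbf{7} (1969), 254--262.

\bibitem{CSS} S.~Cameron, L.~Silvestre and S.~Snelson, \emph{Global a priori estimates for the inhomogeneous Landau equation with moderately soft potentials}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{35} (2018), 625--642.

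\bibitem{CDH} K.~Carrapatoso, L.~Desvillettes and L.~He, \emph{Estimates for the large time behavior of the Landau equation in the Coulomb case}, Arch. Ration. Mech. Anal. \textbf{224} (2017), 381--420.

\bibitem{CM} K.~Carrapatoso and S.~Mischler, \emph{Landau equation for very soft and Coulomb potentials near Maxwellians}, Ann. PDE \textbf{3} (2017), Paper No.~1.

\bibitem{Chen} J.~Chen, \emph{Nearly self-similar blowup of the slightly perturbed homogeneous Landau equation with very soft potentials}, arXiv:2311.11511.

\bibitem{Des} L.~Desvillettes, \emph{Entropy dissipation estimates for the Landau equation in the Coulomb case and applications}, J. Funct. Anal. \textbf{269} (2015), 1359--1403.

\bibitem{GHS} W.~Golding, C.~Henderson and L.~Silvestre, \emph{Pointwise bounds and obstructions to blowup for the Landau and Boltzmann equations}, arXiv:2605.20426.

\bibitem{GS} N.~Guillen and L.~Silvestre, \emph{The Landau equation does not blow up}, Acta Math. \textbf{234} (2025), 315--375.

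\bibitem{Guo} Y.~Guo, \emph{The Landau equation in a periodic box}, Comm. Math. Phys. \textbf{231} (2002), 391--434.

\bibitem{HST} C.~Henderson, S.~Snelson and A.~Tarfulea, \emph{Local existence, lower mass bounds, and a new continuation criterion for the Landau equation}, J. Differential Equations \textbf{266} (2019), 1536--1577.

\bibitem{LSU} O.~A.~Lady\v{z}enskaja, V.~A.~Solonnikov and N.~N.~Ural'ceva, \emph{Linear and quasilinear equations of parabolic type}, Transl. Math. Monogr. \textbf{23}, Amer. Math. Soc., 1968.

\bibitem{Malkin} I.~G.~Malkin, \emph{On stability under constantly acting disturbances} (Russian), Prikl. Mat. Mekh. \textbf{8} (1944), 241--245.

\bibitem{MM} S.~Mischler and C.~Mouhot, \emph{Stability, convergence to self-similarity and elastic limit for the Boltzmann equation for inelastic hard spheres}, Comm. Math. Phys. \textbf{288} (2009), 431--502.

\bibitem{Sil} L.~Silvestre, \emph{Upper bounds for parabolic equations and the Landau equation}, J. Differential Equations \textbf{262} (2017), 3034--3055.

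\end{thebibliography}

\end{document}
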